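\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Mat}[1]{\mathrm{M}_{#1}(\C)}
\newcommand{\Sn}[2]{\|#1\|_{\mathrm{S},#2}}
\newcommand{\In}[2]{\|#1\|_{\mathrm{i},#2}}
\newcommand{\Hn}[2]{\|#1\|_{\mathrm{h},#2}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
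\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notan}{Notation}

\title{Haagerup $C^k$ functions and the exact condition for\\
higher differentiability of operator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous function $f\colon\R\to\C$ induces a map $f_\cA\colon a\mapsto f(a)$ on the self-adjoint part of any unital $C^*$-algebra $\cA$.
For every $\cA$ and every $k\in\N$, we determine exactly when this map is Fr\'echet $C^k$.
If $\cA$ is subhomogeneous, the condition is $f\in C^k(\R)$.
For all other $\cA$, it is $f\in HC^k(\R)$, meaning that the divided difference $f^{[k]}$ lies in the Haagerup tensor product $C(K)\otimes_h\cdots\otimes_hC(K)$ for each compact interval $K$.
The same condition is forced by the mere existence of $k$ norm derivatives along every line in $B(\ell^2)_\sa$.
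We then show that, for $k\ge2$, the space $HC^k(\R)$ is strictly larger than Nikitopoulos's space $NC^k(\R)$ of noncommutative $C^k$ functions.
In fact, the $k^{\text{th}}$ divided difference of a generic $f\in HC^k(\R)$ has no integral projective decomposition over any interval.
This contrasts with the case $k=1$, where Grothendieck's inequality makes the two spaces equal.
As an application, we prove a conjecture of Nikitopoulos on an explicit $C^k$ function whose operator function is not $k$-times differentiable.

\smallskip
\noindent\textbf{Keywords:} operator function, Fr\'echet derivative, Haagerup tensor product, multilinear Schur multiplier

\smallskip
\noindent\textbf{MSC (2020):} 47A60, 47A55 (primary); 46L07, 26E15 (secondary)
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{notan}
Throughout, $k\in\N$ and $\cA$ is a nonzero unital $C^*$-algebra.
The letters $J,K,K'$ denote compact intervals of positive length.
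\begin{enumerate}[(a)]
\item $\cA_\sa$ is the self-adjoint part of $\cA$.
For $f\in C(\R)$, the \textbf{operator function} $f_\cA\colon\cA_\sa\to\cA$ is $a\mapsto f(a)$.
Its $k^{\text{th}}$ Fr\'echet derivative is written $D^kf_\cA$.
\item A $C^*$-algebra is \textbf{subhomogeneous} if the dimensions of its irreducible representations have a finite upper bound.
\item For $f\in C^k(\R)$, we write $f^{[k]}\in C(\R^{k+1})$ for the $k^{\text{th}}$ divided difference, and $\|f\|_{C^k(K)}=\sum_{j=0}^k\sup_K|f^{(j)}|$.
\item $u_0\otimes\cdots\otimes u_m$ is the function $\bx=(x_0,\ldots,x_m)\mapsto u_0(x_0)\cdots u_m(x_m)$.
\item The \textbf{integral projective norm} $\In{\varphi}{K}\in[0,\infty]$ of a function $\varphi$ on $K^{m+1}$ is the infimum of $\int\prod_j\sup_K|u_j(\cdot,\sigma)|\,\rho(d\sigma)$ over all pointwise representations $\varphi=\int u_0(\cdot,\sigma)\otimes\cdots\otimes u_m(\cdot,\sigma)\,\rho(d\sigma)$, with $\rho$ $\sigma$-finite and the $u_j$ jointly measurable \cite[\S2.2]{N1}.
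\end{enumerate}
\end{notan}

The best available criteria for $f_\cA$ to be $C^k$ on every $C^*$-algebra ask for a projective decomposition of $f^{[k]}$.
We show that for $k\ge2$ such a decomposition is not necessary, and we identify the weaker condition that is both necessary and sufficient.

\subsection{Motivation}

Let $\bA=(A_0,\ldots,A_m)$ be a tuple of Hermitian $n\times n$ matrices, and let $P^{A}_x$ denote the projection onto the $x$-eigenspace of $A$.
For a scalar function $\varphi$ of $m+1$ variables and $B_1,\ldots,B_m\in\Mat n$, the associated multiple operator integral (MOI) is
\begin{equation}\label{eq.matMOI}
(I^{\bA}\varphi)[B_1,\ldots,B_m]=\sum_{\bx\in\sigma(A_0)\times\cdots\times\sigma(A_m)}\varphi(\bx)\,P^{A_0}_{x_0}B_1P^{A_1}_{x_1}\cdots B_mP^{A_m}_{x_m}.
\end{equation}
By a theorem going back to Daletskii and Krein (see \cite[Thm.~1.1.1]{N1}), if $\cA=\Mat n$ and $f\in C^k(\R)$, then $f_\cA$ is $C^k$ and
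\begin{equation}\label{eq.der}
D^kf_\cA(a)[b_1,\ldots,b_k]=\sum_{\pi\in S_k}\big(I^{a,\ldots,a}f^{[k]}\big)[b_{\pi(1)},\ldots,b_{\pi(k)}],\qquad a,b_1,\ldots,b_k\in\cA_\sa.
\end{equation}
Passing to infinite dimensions requires a bound for \eqref{eq.matMOI} that does not depend on $n$.
The integral projective norm gives one, and Peller \cite{Pel06} used it to differentiate functions from Besov spaces.
Nikitopoulos \cite{N1} defined $NC^k(\R)$ as the set of $f\in C^k(\R)$ admitting polynomials $q_n$ with $\In{(f-q_n)^{[j]}}{K}\to0$ for all $K$ and $0\le j\le k$.
He showed that this space contains the homogeneous Besov space $\dot B^{k,\infty}_1(\R)$, and proved the following.

\begin{thm}[Nikitopoulos {\cite[Thm.~1.2.3]{N1}}]\label{thm.Nik}
Every $f\in NC^k(\R)$ induces a $C^k$ operator function on every $\cA$, with derivative given by \eqref{eq.der}.
\end{thm}

His recent paper \cite{N2} extends the polynomial approximation argument to symmetrically normed ideals and to abstract families of norms that bound MOIs.
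It covers all $f\in C^k(\R)$ when $\cA$ is commutative or finite-dimensional.
For general $\cA$, its principal criterion is membership in the space $VC^k(\R)$, which is defined through the projective tensor powers of $C(K)$ and realizes a space introduced by Jekel \cite{Jek}.
One has $\dot B^{k,\infty}_1(\R)\subseteq VC^k(\R)\subseteq NC^k(\R)$.

These conditions are sufficient.
For $k=1$ there is also a well-developed converse theory, relating G\^ateaux and Fr\'echet differentiability, Schur multipliers, and approximation by smooth functions.
See Peller \cite{Pel85}, Arazy--Barton--Friedman \cite{ABF}, Pedersen \cite{Ped}, Kissin--Shulman \cite{KS}, and the survey \cite{AP}.
We claim no novelty for $k=1$.
At that order nothing is lost by using projective norms, because Grothendieck's inequality makes them equivalent to the Schur multiplier norm.

In more variables, the sharp dimension-free bound for \eqref{eq.matMOI} is the Haagerup norm.
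This follows from the work of Christensen--Sinclair \cite{CS} and Paulsen--Smith \cite{PS}, and it was developed for multipliers and MOIs in \cite{JTT,ANP}.
The trilinear analogues of Grothendieck's inequality fail for general tensors \cite{Smi,BP}.
That failure does not tell us whether Theorem \ref{thm.Nik} is sharp, since divided differences are very special tensors.
They are symmetric, and on $n$ nodes they have only $O(n)$ degrees of freedom rather than $n^{k+1}$.
Our main construction shows that the two norms are inequivalent even on divided differences.

\subsection{Main results}

The Haagerup tensor power $C(K)^{\otimes_h(k+1)}$ is a Banach space of continuous functions on $K^{k+1}$, and its elements have MOIs in any $\cA$.
Both facts are reviewed in Section \ref{sec.Haag}.

\begin{defi}[Haagerup $C^k$ Functions]
The space $HC^k(\R)$ consists of those $f\in C^k(\R)$ for which $f^{[k]}|_{K^{k+1}}\in C(K)^{\otimes_h(k+1)}$ for every $K$.
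It carries the seminorms
\[
\|f\|_{HC^k,K}=\|f\|_{C^k(K)}+\|f^{[k]}\|_{C(K)^{\otimes_h(k+1)}},
\]
under which it is a Fr\'echet space.
\end{defi}

The first theorem compares this space with the known classes.

\begin{thm}[Size of $HC^k(\R)$]\label{thm.main1}
We have $NC^k(\R)\subseteq HC^k(\R)$, with equality if and only if $k=1$.
Moreover, if $k\ge2$, then every $f$ outside a meager subset of $HC^k(\R)$ satisfies
\[
\In{f^{[k]}}{K}=\infty\quad\text{for every interval }K.
\]
\end{thm}

The next theorem is therefore a strict extension of Theorem \ref{thm.Nik} for every $k\ge2$.
It applies to functions for which the right-hand side of \eqref{eq.der} cannot in general be defined by the separation of variables used in \cite{N1,Pel06}.

\begin{thm}[Derivatives of Operator Functions]\label{thm.main2}
If $f\in HC^k(\R)$, then $f_\cA\in C^k(\cA_\sa;\cA)$ for every $\cA$, and \eqref{eq.der} holds.
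\end{thm}

No further enlargement of the class is possible, even if one fixes a single non-subhomogeneous algebra or weakens the notion of derivative.

\begin{thm}[Characterization]\label{thm.main3}
For $f\in C(\R)$, the following are equivalent.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $f\in HC^k(\R)$.
\item $f_\cA\in C^k(\cA_\sa;\cA)$ for every $\cA$.
\item $f_\cA$ is $k$-times Fr\'echet differentiable on $\cA_\sa$ for some $\cA$ that is not subhomogeneous.
\item For all $a,b\in B(\ell^2)_\sa$, the curve $t\mapsto f(a+tb)$ is $k$-times norm differentiable at $t=0$.
\end{enumerate}
If instead $\cA$ is subhomogeneous, then $f_\cA\in C^k(\cA_\sa;\cA)$ if and only if $f\in C^k(\R)$.
\end{thm}

Theorem \ref{thm.main1} is proved in Section \ref{sec.HC}, and Theorems \ref{thm.main2} and \ref{thm.main3} in Section \ref{sec.diff}.
In Section \ref{sec.conj} we deduce Conjecture 4.4.6 of \cite{N1}.
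We consider only bounded operators and the operator norm.

\section{Preliminaries}

\subsection{Divided differences}

Besides the Daletskii--Krein theorem, we use the following elementary facts.

\begin{prop}\label{prop.facts}
Let $j\ge0$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item If $f\in C^k(\R)$, then $f^{[k]}$ is symmetric, and $f^{[k]}(\bx)=\int f^{(k)}(\boldsymbol t\cdot\bx)\,\rho_k(d\boldsymbol t)$ for a fixed positive measure $\rho_k$ of mass $1/k!$ on the standard simplex in $\R^{k+1}$.
\item If $K$ lies in the interior of $K'$, there is a constant $C$ such that $\In{g^{[j]}}{K}\le C\|g\|_{C^{j+1}(K')}$ for all $g\in C^{j+1}(\R)$.
\item If $f$ is a polynomial, then so is $f^{[k]}$, the map $f_\cA$ is smooth, and \eqref{eq.der} holds in every $\cA$, with the MOI defined by \eqref{eq.algMOI} below.
\end{enumerate}
\end{prop}

Item (i) is in \cite[Prop.~2.1.3]{N1}.
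Item (ii) follows from \cite[Rem.~3.2.5]{N1} after multiplying $g$ by a cutoff, and it is trivial for $j=0$.
Item (iii) is \cite[Ex.~2.1.5 and Prop.~4.3.1]{N1}.

We also need two identities, each immediate by induction on $k$.
If $\zeta\notin\R$ and $r(x)=(\zeta-x)^{-1}$, then
\begin{equation}\label{eq.res}
r^{[k]}=r^{\otimes(k+1)}.
\end{equation}
If $z(x)=(x-c)/\ell$ with $c\in\R$ and $\ell>0$, then
\begin{equation}\label{eq.scale}
(\ell^k\,g\circ z)^{[k]}(\bx)=g^{[k]}(z(x_0),\ldots,z(x_k)).
\end{equation}

\subsection{Haagerup tensor products and multiple operator integrals}\label{sec.Haag}

\begin{defi}[Schur Norm]
Let $E\subseteq\R$ be nonempty, and let $\varphi$ be a function defined at least on $E^{m+1}$.
We write $\Sn{\varphi}{E}\in[0,\infty]$ for the supremum of the operator norm of \eqref{eq.matMOI} over all $n$, all Hermitian $A_j\in\Mat n$ with spectra in $E$, and all contractions $B_j\in\Mat n$.
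For $m=0$ this is the uniform norm on $E$.
\end{defi}

\begin{lem}[Properties of the Schur Norm]\label{lem.S}
The following hold.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\sup_{E^{m+1}}|\varphi|\le\Sn\varphi E$, and the functions on $E^{m+1}$ of finite Schur norm form a Banach space.
If $\varphi=\int\varphi_\sigma\,\rho(d\sigma)$ pointwise and $\Sn{\varphi_\sigma}{E}\le c(\sigma)$ with $c$ measurable, then $\Sn\varphi E\le\int c\,d\rho$.
\item If $u_0,\ldots,u_m$ are bounded functions on $E$ that vanish off a nonempty set $F\subseteq E$, then
\[
\Sn{(u_0\otimes\cdots\otimes u_m)\varphi}{E}\le\Sn\varphi F\prod_{j=0}^m\sup|u_j|.
\]
In particular, $\Sn\varphi K\le\In\varphi K$.
\item The Schur norm does not increase when one adds a dummy variable or freezes a variable at a point of $E$.
\item If $F_1,\ldots,F_N\subseteq E$ are disjoint and $\varphi_l$ vanishes off $F_l^{m+1}$, then $\Sn{\sum_l\varphi_l}{E}\le\max_l\Sn{\varphi_l}{E}$.
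\end{enumerate}
\end{lem}

\begin{proof}
(i) For the first inequality, take $n=1$.
Each expression \eqref{eq.matMOI} depends linearly on finitely many values of $\varphi$.
This gives the integral inequality.
It also makes the norm lower semicontinuous under pointwise convergence, which gives completeness.

(ii) Choose a map $\theta\colon E\to F$ that fixes $F$ pointwise, and put $A_j'=\theta(A_j)$.
The MOI of the product equals
\[
u_0(A_0)\,(I^{\bA'}\varphi)[B_1u_1(A_1),\ldots,B_mu_m(A_m)].
\]
For the last assertion, apply this estimate to the constant function $1$ and integrate using (i).

(iii) A dummy variable replaces two neighboring $B$'s by their product, or moves an extreme $B$ outside the MOI.
To freeze $x_j$ at $c$, take $A_j=c1$ and let one neighboring $B$ be $1$.

(iv) The MOI of $\varphi_l$ is unchanged when multiplied by $1_{F_l}(A_0)$ on the left and by $1_{F_l}(A_m)$ on the right.
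Each of these two families of projections is pairwise orthogonal.
\end{proof}

Regard the algebraic tensor power $C(K)^{\otimes(m+1)}$ as a space of functions on $K^{m+1}$.
The \textbf{Haagerup norm} $\Hn\varphi K$ of one of its elements is the infimum of $\prod_j\sup_K\|\Phi_j\|$ over all factorizations
\begin{equation}\label{eq.fact}
\varphi(\bx)=\Phi_0(x_0)\Phi_1(x_1)\cdots\Phi_m(x_m).
\end{equation}
Here the $\Phi_j$ are continuous functions with values in finite rectangular matrices, $\Phi_0$ is a row, and $\Phi_m$ is a column.
The completion in this norm is $C(K)^{\otimes_h(m+1)}$.

For $a_0,\ldots,a_m\in\cA_\sa$ with spectra in $K$, and $b=(b_1,\ldots,b_m)\in\cA^m$, set
\begin{equation}\label{eq.algMOI}
\big(I^{\ba}(u_0\otimes\cdots\otimes u_m)\big)[b]=u_0(a_0)\,b_1\,u_1(a_1)\cdots b_m\,u_m(a_m),
\end{equation}
and extend linearly to $C(K)^{\otimes(m+1)}$.
For matrices this agrees with \eqref{eq.matMOI}.
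The next result is known (compare \cite{JTT}); we derive the form we need.

\begin{prop}\label{prop.Haag}
If $\varphi\in C(K)^{\otimes(m+1)}$, then $\Hn\varphi K=\Sn\varphi K$ and
\begin{equation}\label{eq.MOIbound}
\|(I^{\ba}\varphi)[b]\|\le\Sn\varphi K\,\|b_1\|\cdots\|b_m\|.
\end{equation}
\end{prop}

\begin{proof}
To prove \eqref{eq.MOIbound}, we may take $\cA=B(H)$.
By norm approximation, we may also assume that each $a_j$ has finite spectrum.
Fix $\xi\in H$.
Let $H_m$ be the smallest $a_m$-invariant subspace containing $\xi$, and recursively let $H_{j-1}$ be the smallest $a_{j-1}$-invariant subspace containing $b_jH_j$.
Then $H'=H_0+\cdots+H_m$ is finite-dimensional.
Let $A_j$ act as $a_j$ on $H_j$ and as a scalar from $K$ on $H'\ominus H_j$, and let $B_j$ be the compression of $b_j$ to $H'$.
Then $(I^{\ba}\varphi)[b]\xi=(I^{\bA}\varphi)[B_1,\ldots,B_m]\xi$, which proves \eqref{eq.MOIbound}.

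A factorization \eqref{eq.fact} gives
\[
(I^{\ba}\varphi)[b]=\Phi_0(a_0)(1\otimes b_1)\Phi_1(a_1)\cdots(1\otimes b_m)\Phi_m(a_m),
\]
so $\Sn\varphi K\le\Hn\varphi K$.
Conversely, the representation theorem of \cite{CS,PS} says that a linear functional $\omega$ which is contractive for the Haagerup norm has the form
\[
\omega(u_0\otimes\cdots\otimes u_m)=\langle\pi_0(u_0)b_1\pi_1(u_1)\cdots b_m\pi_m(u_m)\xi,\eta\rangle,
\]
with unital representations $\pi_j$ of $C(K)$, contractions $b_j$, and vectors $\xi,\eta$ of norm at most one.
By adding multiples of a character, we can make all the $\pi_j$ act on one Hilbert space.
Now \eqref{eq.MOIbound} with $a_j=\pi_j(\mathrm{id}_K)$ gives $|\omega(\varphi)|\le\Sn\varphi K$, and the Hahn--Banach theorem finishes the proof.
\end{proof}

Thus $C(K)^{\otimes_h(m+1)}$ is the closure of $C(K)^{\otimes(m+1)}$ in the function space of Lemma \ref{lem.S}(i), and its norm is $\Sn{\cdot}{K}$.
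For $\varphi$ in this closure, we define $(I^{\ba}\varphi)[b]\in\cA$ by continuity.
The bound \eqref{eq.MOIbound} persists.

\section{Haagerup \texorpdfstring{$C^k$}{Ck} functions}\label{sec.HC}

\subsection{Basic properties}

A Cauchy sequence $(f_n)$ in $HC^k(\R)$ converges in $C^k(\R)$ to some $f$, so $f_n^{[k]}\to f^{[k]}$ pointwise.
The limit of $f_n^{[k]}$ in each Haagerup tensor power must therefore be $f^{[k]}$.
This confirms that $HC^k(\R)$ is a Fr\'echet space.

We next show that membership in $HC^k(\R)$ can be tested near one point at a time, and that polynomials are dense.

\begin{lem}[Localization]\label{lem.loc}
Given $K$ and $\eta>0$, there is a constant $C$ such that, for all $g\in C^k(\R)$,
\[
\Sn{g^{[k]}}{K}\le3\sup_{J\subseteq K,\ |J|\le\eta}\Sn{g^{[k]}}{J}+C\,\Sn{g^{[k-1]}}{K}.
\]
\end{lem}

\begin{proof}
Partition $K$ into consecutive disjoint intervals $E_1,\ldots,E_N$ of equal length $\ell\le\eta/3$.
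Put $F_l=E_{l-1}\cup E_l\cup E_{l+1}$, where $E_0=E_{N+1}=\emptyset$.
For $l$ in a fixed residue class modulo $3$, the sets $F_l$ are disjoint.
By Lemma \ref{lem.S}(ii) and (iv), the Schur norm of $\sum_l1_{E_l\times F_l^k}\,g^{[k]}$ is therefore at most the first term on the right.

The rest of $K^{k+1}$ is a finite disjoint union of boxes $E_{l_0}\times\cdots\times E_{l_k}$, each having $|l_j-l_0|\ge2$ for some $j$.
On such a box, $x_0-x_j$ has a constant sign $s\in\{\pm1\}$ and modulus at least $\ell$.
Write $\bx^{(i)}$ for $\bx$ with $x_i$ deleted.
The recursion for divided differences gives, on this box,
\[
g^{[k]}(\bx)=s\int_0^\infty e^{-stx_0}e^{stx_j}\big(g^{[k-1]}(\bx^{(j)})-g^{[k-1]}(\bx^{(0)})\big)\,dt.
\]
The suprema of the two exponentials over $E_{l_0}$ and $E_{l_j}$ have product at most $e^{-t\ell}$.
By Lemma \ref{lem.S}(i)--(iii), the box contributes at most $2\ell^{-1}\Sn{g^{[k-1]}}{K}$.
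\end{proof}

\begin{thm}[Descriptions of $HC^k(\R)$]\label{thm.desc}
For $f\in C^k(\R)$, the following are equivalent.
\begin{enumerate}[label=(\alph*),font=\normalfont]
\item $f\in HC^k(\R)$.
\item For each $\lambda\in\R$, $\Sn{f^{[k]}-f^{(k)}(\lambda)/k!}{[\lambda-\delta,\lambda+\delta]}\to0$ as $\delta\downarrow0$.
\item There are polynomials $q_n$ such that, for all $K$ and $0\le j\le k$, we have $\|f-q_n\|_{C^k(K)}\to0$ and $\Sn{(f-q_n)^{[j]}}{K}\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
(c)$\Rightarrow$(a). Each $q_n^{[k]}$ is an algebraic tensor.

(a)$\Rightarrow$(b). For $\delta\le1$, the seminorms $\varphi\mapsto\Sn{\varphi-\varphi(\lambda,\ldots,\lambda)}{[\lambda-\delta,\lambda+\delta]}$ are bounded by $2\Sn{\varphi}{[\lambda-1,\lambda+1]}$.
On an elementary tensor of continuous functions they tend to zero with $\delta$, by telescoping.
Hence they tend to zero on the closed linear span of such tensors.

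(b)$\Rightarrow$(c). Fix $K$, and put $g_t=f(\cdot+t)-f$.
We claim that
\begin{equation}\label{eq.transl}
\Sn{g_t^{[k]}}{K}\to0\quad\text{as }t\to0.
\end{equation}
Let $\e>0$.
By (b) and compactness, there is $\eta>0$ such that, for every $x\in K$, the function $f^{[k]}$ is within $\e$ of a constant in the Schur norm of $[x-2\eta,x+2\eta]$.
Since $g_t^{[k]}(\bx)=f^{[k]}(x_0+t,\ldots,x_k+t)-f^{[k]}(\bx)$, we get $\Sn{g_t^{[k]}}{J}\le2\e$ whenever $J\subseteq K$, $|J|\le\eta$, and $|t|\le\eta$.
Also $g_t\to0$ in $C^k(\R)$, so $\Sn{g_t^{[k-1]}}{K}\to0$ by Proposition \ref{prop.facts}(ii).
Lemma \ref{lem.loc} gives $\limsup_{t\to0}\Sn{g_t^{[k]}}{K}\le6\e$, which proves \eqref{eq.transl}.

Let $f_\delta=\int f(\cdot+t)\psi_\delta(t)\,dt$, where $\psi_\delta$ is a smooth probability density supported in $[-\delta,\delta]$.
Then $f_\delta\to f$ in $C^k(\R)$.
Proposition \ref{prop.facts}(i) shows that $(f_\delta-f)^{[k]}=\int g_t^{[k]}\psi_\delta(t)\,dt$ pointwise, so \eqref{eq.transl} gives $\Sn{(f_\delta-f)^{[k]}}{K}\to0$.
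Now approximate the smooth function $f_\delta$ by polynomials in $C^{k+1}(K')$, where $K'$ contains $K$ in its interior.
By Proposition \ref{prop.facts}(ii), we obtain polynomials $q$ for which $\|f-q\|_{C^k(K)}+\Sn{(f-q)^{[k]}}{K}$ is arbitrarily small.
Choose $q_n$ making this quantity less than $1/n$ for $K=[-n,n]$.
The convergence for $j<k$ follows from convergence in $C^k(\R)$, again by Proposition \ref{prop.facts}(ii).
\end{proof}

\begin{cor}\label{cor.incl}
$NC^k(\R)\subseteq HC^k(\R)$, and $NC^1(\R)=HC^1(\R)$.
\end{cor}

\begin{proof}
The inclusion follows from $\Sn\cdot K\le\In\cdot K$.
Grothendieck's inequality (see \cite{Pis}) states that on $C(K)\otimes C(K)$ the projective norm is at most a universal constant times the Haagerup norm.
Hence, if $f\in HC^1(\R)$ and $q_n$ is as in Theorem \ref{thm.desc}(c), then $(q_n^{[1]})$ is Cauchy for $\In\cdot K$.
The integral projective tensor product is complete \cite[\S2.2]{N1}, and the pointwise limit is $f^{[1]}$.
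Thus $f\in NC^1(\R)$.
\end{proof}

For $f\in NC^k(\R)$, our MOI $I^{\ba}f^{[k]}$ coincides with that of \cite{N1}, because both are the limit of $I^{\ba}q_n^{[k]}$ for polynomials $q_n\to f$ in $NC^k(\R)$.

\subsection{Demonstration that \texorpdfstring{$NC^k(\R)\subsetneq HC^k(\R)$ for $k\ge2$}{NCk is strictly smaller than HCk}}

Assume $k\ge2$ throughout this section.
We construct rational functions whose $k^{\text{th}}$ divided differences have Schur norm at most one and arbitrarily large projective norm.
Each is a sum of rescaled copies of one building block, indexed by a finite tree.
The Schur norm is bounded by the largest total weight along a branch, which a stopping rule controls.
The projective norm is bounded below by a functional built from martingale differences.

\begin{defi}[Domination]
A function $W\colon\R\to[0,\infty)$ \textbf{dominates} $g\in C^k(\R)$ if $g^{[k]}$ has a factorization \eqref{eq.fact} on $\R^{k+1}$ such that, for all $x\in\R$,
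\[
\|\Phi_0(x)\|^2\le W(x),\qquad\|\Phi_k(x)\|^2\le W(x),\qquad\|\Phi_j(x)\|\le1\quad(0<j<k).
\]
\end{defi}

If $W$ dominates $g$, then $\Sn{g^{[k]}}{\R}\le\sup W$ by Proposition \ref{prop.Haag}.
Also, $W\circ z$ dominates $\ell^kg\circ z$, in the notation of \eqref{eq.scale}.
Finally, if $W_i$ dominates $g_i$ for $i=1,2$, then $W_1+W_2$ dominates $g_1+g_2$: concatenate the rows, stack the columns, and take direct sums of the middle factors.

For a function $u$ on a finite probability space $(X,\mu)$, write $\Var u=\int|u|^2d\mu-|\int u\,d\mu|^2$.

\begin{lem}[Building Block]\label{lem.block}
Let $N\in\N$.
There exist
\begin{itemize}
\item a finite set $X\subseteq[-1,1]$ with a probability measure $\mu$ of full support,
\item a finite linear combination $g$ of functions $(\zeta-x)^{-1}$ with $\zeta\notin\R$,
\item a strictly positive function $W\in C_0(\R)$, and
\item a linear functional $L$ on the functions on $X^{k+1}$,
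\end{itemize}
with the following properties.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $W$ dominates $g$, and $\int W\,d\mu\le11$.
\item $|L(g^{[k]})|\ge2^{-k}\sqrt N$.
\item $|L(u_0\otimes\cdots\otimes u_k)|\le\Var u_0+\Var u_1+\Var u_2$ whenever $|u_j|\le1$ for all $j$.
\item $L(u^{\otimes(k+1)})=0$ if $u$ is constant or is nonzero at no more than one point.
\end{enumerate}
\end{lem}

\begin{proof}
The construction depends on a small parameter $\delta>0$.
All limits in this proof are taken as $\delta\downarrow0$ with $N$ fixed.
For $1\le s\le N$, put
\[
c_s=\frac{s}{2N^2},\qquad\kappa_s=2^{-s}\delta,\qquad\mu_s=\frac{\kappa_s^2}{N},\qquad\zeta_s=c_s+i\kappa_s,\qquad r_s(x)=\frac1{\zeta_s-x}.
\]
Put also $c_0=0$, $\kappa_0=1$, and $\mu_0=1-\sum_{s=1}^N\mu_s$.
For small $\delta$, we have $\mu_0\ge\frac12$, and the $2N+2$ points $c_s\pm\kappa_s$ $(0\le s\le N)$ are distinct and lie in $[-1,1]$.
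Let $X$ be the set of these points, and give each of $c_s\pm\kappa_s$ the mass $\mu_s/2$.
Write $\nabla_su=\frac12\big(u(c_s+\kappa_s)-u(c_s-\kappa_s)\big)$ and $r_0(x)=-2x/(1+x^2)$.
Define
\begin{gather*}
g=\sum_{s=1}^N\kappa_s^{k-1}r_s,\qquad W=4|r_0|^2+4\sum_{s=1}^N|r_s-r_0|^2,\\
L(u_0\otimes\cdots\otimes u_k)=\nabla_0u_0\sum_{s=1}^N\sqrt{\mu_s}\,\prod_{j=1}^k\nabla_su_j.
\end{gather*}
Then $W\in C_0(\R)$, and $W>0$ because $r_1$ never vanishes.

(i) Let $\beta_s=\kappa_sr_s$, so that $|\beta_s|\le1$.
Any $x\in\R$ is at distance at least $1/(4N^2)$ from all but at most one of $c_1,\ldots,c_N$.
Hence $\sum_{s=1}^N|\beta_s|\le1+4N^2\delta\le2$ for small $\delta$.
By \eqref{eq.res},
\[
g^{[k]}=\sum_{s=1}^Nr_s\otimes\beta_s^{\otimes(k-1)}\otimes r_s.
\]
Let $\alpha$ be the row $(r_0,r_1-r_0,\ldots,r_N-r_0)$, so that $W=\|2\alpha\|^2$.
Let $V$ be the $(N+1)\times N$ matrix with columns $e_0+e_s$, where $e_0,\ldots,e_N$ is the standard basis.
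Then $\alpha V=(r_1,\ldots,r_N)$.
With $P=\operatorname{diag}(\beta_1,\ldots,\beta_N)$, we obtain
\[
g^{[k]}(\bx)=2\alpha(x_0)\cdot\tfrac14\,VP(x_1)\cdots P(x_{k-1})V^{\mathsf T}\cdot2\alpha(x_k)^{\mathsf T}.
\]
If $k=2$, the single middle factor $\frac14VPV^{\mathsf T}$ has norm at most $\frac14\sum_s2|\beta_s|\le1$.
If $k\ge3$, take the middle factors to be $\frac12VP$, then $k-3$ copies of $P$, then $\frac12PV^{\mathsf T}$.
These are contractions, since the squared Hilbert--Schmidt norm of $VP$ is $2\sum_s|\beta_s|^2\le4$.
So $W$ dominates $g$.

Next, $r_0(\pm1)=\mp1$, and $|r_s(\pm1)-r_0(\pm1)|\to c_s/|c_s\mp1|\le1/N$.
Thus $\lim W(\pm1)\le4(1+1/N)\le8$.
At the points $c_s\pm\kappa_s$ with $s\ge1$, we have $|r_s|^2=1/(2\kappa_s^2)$, while all the other $r_t$ remain bounded.
Hence $\mu_sW(c_s\pm\kappa_s)\to2/N$.
It follows that $\lim\int W\,d\mu\le10$, so (i) holds for small $\delta$.

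(ii) For $t\ge1$ and $s\ge0$,
\[
\nabla_sr_t=\frac{\kappa_s}{(\zeta_t-c_s)^2-\kappa_s^2}.
\]
Thus $\nabla_tr_t=-1/(2\kappa_t)$ and $\nabla_0r_t\to1/(c_t^2-1)$, while $\nabla_sr_t\to0$ for $s\notin\{0,t\}$.
Therefore
\[
L(g^{[k]})=\sum_{s,t=1}^N\kappa_t^{k-1}\,\nabla_0r_t\,\frac{\kappa_s}{\sqrt N}\,(\nabla_sr_t)^k\longrightarrow\frac{(-1/2)^k}{\sqrt N}\sum_{t=1}^N\frac1{c_t^2-1}.
\]
The limit has modulus strictly greater than $2^{-k}\sqrt N$, so (ii) holds for small $\delta$.

(iii) Conditioning on the pairs $\{c_s\pm\kappa_s\}$ shows that $\Var u\ge\sum_{s=0}^N\mu_s|\nabla_su|^2$.
In particular, $|\nabla_0u_0|^2\le2\Var u_0$.
Put
\[
\tau_s=|\nabla_su_1|\,|\nabla_su_2|\in[0,1],\qquad Z=\sum_{s=1}^N\sqrt{\mu_s}\,\tau_s.
\]
The numbers $\sqrt{\mu_s}$, $s\ge1$, decrease geometrically with ratio $\frac12$.
Hence
\begin{equation}\label{eq.key}
Z^2\le2\sum_{s=1}^N\sqrt{\mu_s}\,\tau_s\sum_{t=s}^N\sqrt{\mu_t}\le4\sum_{s=1}^N\mu_s\tau_s\le2\Var u_1+2\Var u_2.
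\end{equation}
Since $|\nabla_su_j|\le1$ for $j\ge3$, we conclude that
\[
|L(u_0\otimes\cdots\otimes u_k)|\le|\nabla_0u_0|\,Z\le\tfrac12\big(|\nabla_0u_0|^2+Z^2\big)\le\Var u_0+\Var u_1+\Var u_2.
\]

(iv) For such $u$, we have $\nabla_0u\,\nabla_su=0$ for every $s\ge1$.
\end{proof}

Call $\Gamma$ a \textbf{test functional on $K$} if it is a finite linear combination of evaluations at points of $K^{k+1}$ and satisfies $|\Gamma(u_0\otimes\cdots\otimes u_k)|\le\prod_j\sup_K|u_j|$ for all bounded $u_j$.
Applying $\Gamma$ under the integral sign in a decomposition of $\varphi$ gives
\begin{equation}\label{eq.test}
|\Gamma(\varphi)|\le\In\varphi K.
\end{equation}

\begin{prop}[Inequivalence of the Norms]\label{prop.sep}
For each $N\in\N$, there are a rational function $R$ without real poles and a test functional $\Gamma$ on $[-2,2]$ such that
\[
\Sn{R^{[k]}}{\R}\le1\qquad\text{and}\qquad|\Gamma(R^{[k]})|\ge\frac{\sqrt N}{100\cdot2^k}.
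\]
\end{prop}

\begin{proof}
Fix $X,\mu,g,W,L$ as in Lemma \ref{lem.block}, and let $M=\sup_\R W$.

\emph{Step 1: the tree.}
For a word $w=p_1\cdots p_n$ in the alphabet $X$, possibly empty, put
\[
|w|=n,\qquad\mu(w)=\prod_{i=1}^n\mu(\{p_i\}),\qquad S(w)=\sum_{i=1}^nW(p_i).
\]
Write $w\preceq v$ if $w$ is a prefix of $v$.
Let $\cT=\{w:S(w)\le M\}$.
This set is closed under taking prefixes, and it is finite because $\min_XW>0$.
Let $\Omega=\{wp:w\in\cT,\ p\in X\}\setminus\cT$ be the set of leaves.
Backward induction on $|w|$ gives
\[
\sum_{v\in\Omega,\ w\preceq v}\mu(v)=\mu(w),\qquad w\in\cT\cup\Omega.
\]
In particular, $\mu$ is a probability distribution on $\Omega$.
Put $T=\sum_{w\in\cT}\mu(w)$.
Since $S>M$ on $\Omega$, interchanging the order of summation (Wald's identity) yields
\begin{equation}\label{eq.Wald}
M<\sum_{v\in\Omega}\mu(v)S(v)=\sum_{w\in\cT}\sum_{p\in X}\mu(wp)W(p)\le11\,T.
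\end{equation}

\emph{Step 2: the function and its Schur norm.}
For $0<\e\le\frac12$ and $w=p_1\cdots p_n$, put
\[
y_\e(w)=\sum_{i=1}^n\e^{i-1}p_i\in[-2,2],\qquad z^\e_w(x)=\frac{x-y_\e(w)}{\e^{|w|}}.
\]
Note that $z_w^\e=p+\e z^\e_{wp}$ for each $p\in X$.
Define
\[
R_\e=\sum_{w\in\cT}\e^{k|w|}\,g\circ z_w^\e,\qquad W_\e=\sum_{w\in\cT}W\circ z^\e_w.
\]
Then $W_\e$ dominates $R_\e$.
We claim that
\begin{equation}\label{eq.upper}
\limsup_{\e\downarrow0}\,\sup_\R W_\e\le2M.
\end{equation}
Take any sequences $\e_l\downarrow0$ and $\xi_l\in\R$.
After passing to a subsequence, $z_w^{\e_l}(\xi_l)$ has a limit $\theta_w\in[-\infty,\infty]$ for each $w\in\cT$.
If $wp\in\cT$ and $\theta_{wp}$ is finite, then $\theta_w=p$.
So the words $w$ with $\theta_w$ finite, if there are any, are exactly the prefixes of a single word $v\in\cT$.
Since $W\in C_0(\R)$, the numbers $W_{\e_l}(\xi_l)$ converge either to $0$ or to $S(v)+W(\theta_v)\le2M$.
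This proves \eqref{eq.upper}.

\emph{Step 3: the functional.}
For $u\colon\Omega\to\C$ and $w\in\cT\cup\Omega$, let $\bar u(w)$ be the $\mu$-average of $u$ over $\{v\in\Omega:w\preceq v\}$.
For $w\in\cT$, define $E_wu\colon X\to\C$ by $(E_wu)(p)=\bar u(wp)$.
The mean of $E_wu$ is $\bar u(w)$, so
\[
\mu(w)\Var(E_wu)=\sum_{p\in X}\mu(wp)|\bar u(wp)|^2-\mu(w)|\bar u(w)|^2.
\]
Summing over $w\in\cT$ and telescoping gives
\begin{equation}\label{eq.mart}
\sum_{w\in\cT}\mu(w)\Var(E_wu)\le\sum_{v\in\Omega}\mu(v)|u(v)|^2.
\end{equation}
Define a linear functional $\Lambda$ on the functions on $\Omega^{k+1}$ by
\[
\Lambda(u_0\otimes\cdots\otimes u_k)=\sum_{w\in\cT}\mu(w)\,L(E_wu_0\otimes\cdots\otimes E_wu_k).
\]
By Lemma \ref{lem.block}(iii) and \eqref{eq.mart}, this has modulus at most $3$ when all $|u_j|\le1$.
Consequently,
\[
\Gamma_\e(\varphi)=\tfrac13\Lambda\big(\varphi\circ(y_\e\times\cdots\times y_\e)\big)
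\]
is a test functional on $[-2,2]$.

\emph{Step 4: the pairing.}
Write $g=\sum_s\gamma_sr_s$ with $r_s(x)=(\zeta_s-x)^{-1}$.
By \eqref{eq.res} and \eqref{eq.scale},
\[
3\,\Gamma_\e(R_\e^{[k]})=\sum_{w\in\cT}\sum_s\gamma_s\,\Lambda\big((r_s\circ z_w^\e\circ y_\e)^{\otimes(k+1)}\big).
\]
Fix $w\in\cT$ and $v\in\Omega$, and let $\e\downarrow0$.
If $wp\preceq v$ for some $p\in X$, then $z_w^\e(y_\e(v))\to p$.
Otherwise neither word is a prefix of the other, because $v\notin\cT$.
They then first differ at a position $i\le|w|$, so $|z_w^\e(y_\e(v))|\to\infty$.
Hence $r_s\circ z^\e_w\circ y_\e$ converges on $\Omega$ to
\[
u_{w,s}(v)=\begin{cases}r_s(p)&\text{if }wp\preceq v\text{ with }p\in X,\\0&\text{if }w\not\preceq v.\end{cases}
\]
For $w'\in\cT$, there are three possibilities for $E_{w'}u_{w,s}$.
If $w'=w$, it equals $r_s|_X$.
If $w$ is a proper prefix of $w'$, it is constant.
In all other cases it is nonzero at no more than one point.
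Lemma \ref{lem.block}(iv) therefore gives $\Lambda(u_{w,s}^{\otimes(k+1)})=\mu(w)L(r_s^{\otimes(k+1)})$.
Summing, and using Lemma \ref{lem.block}(ii) and \eqref{eq.Wald}, we find
\[
\lim_{\e\downarrow0}|\Gamma_\e(R_\e^{[k]})|=\frac T3\,|L(g^{[k]})|\ge\frac{M\sqrt N}{33\cdot2^k}.
\]
In view of \eqref{eq.upper}, the choices $R=R_\e/(3M)$ and $\Gamma=\Gamma_\e$ work for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main1}]
By Corollary \ref{cor.incl}, only the assertions for $k\ge2$ remain.
Fix $K$.
Transfer the functions and functionals of Proposition \ref{prop.sep} from $[-2,2]$ to $K$ by \eqref{eq.scale}.
Then subtract from each function its Taylor polynomial of degree $k-1$ at $0$, which does not change the $k^{\text{th}}$ divided difference.
We obtain smooth functions $h_N$ and test functionals $\Gamma_N$ on $K$ with
\[
\Sn{h_N^{[k]}}{\R}\le1\qquad\text{and}\qquad|\Gamma_N(h_N^{[k]})|\to\infty.
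\]
The first inequality implies $|h_N^{(k)}|\le k!$ on $\R$, so $(h_N)$ is bounded in $HC^k(\R)$.
Thus the continuous functionals $f\mapsto\Gamma_N(f^{[k]})$ on this Fr\'echet space are not equicontinuous.
By the Banach--Steinhaus theorem, the set of $f$ at which they are bounded is meager.
By \eqref{eq.test}, that set contains $\{f\in HC^k(\R):\In{f^{[k]}}{K}<\infty\}$.

Take the union of these meager sets over all $K$ with rational endpoints.
Since $\In\cdot K$ increases with $K$, every $f$ outside the union has $\In{f^{[k]}}{K}=\infty$ for all $K$.
Such $f$ exist by Baire's theorem, and none of them belongs to $NC^k(\R)$.
\end{proof}

\begin{rem}
In the lower bound, the assumption $k\ge2$ enters at the last inequality of \eqref{eq.key}, where $\tau_s$ must be a product of two differences.
Bounding a sum of resolvents by a square-function weight is in the spirit of the first-order criterion of Arazy, Barton, and Friedman \cite{ABF}.
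The functional $\Lambda$ is a kind of martingale paraproduct, and its different behavior on scalars and on matrices is akin to the dimension dependence of the matrix Carleson embedding theorem \cite{NPTV}.
\end{rem}

\section{Differentiating operator functions}\label{sec.diff}

\subsection{Proof of Theorem \ref{thm.main2}}

Now that polynomials are known to be dense in $HC^k(\R)$, the approximation argument of \cite{N1,N2} applies with the Schur norm in place of a projective norm.

\begin{proof}[Proof of Theorem \ref{thm.main2}]
Take $q_n$ as in Theorem \ref{thm.desc}(c).
The convergence there shows that $f^{[j]}$ lies in $C(K)^{\otimes_h(j+1)}$ for all $K$ and $1\le j\le k$.
We may therefore define
\[
G_j(a)[b_1,\ldots,b_j]=\sum_{\pi\in S_j}(I^{a,\ldots,a}f^{[j]})[b_{\pi(1)},\ldots,b_{\pi(j)}].
\]
By Proposition \ref{prop.facts}(iii) and \eqref{eq.MOIbound}, for each $r>0$,
\[
\sup_{\|a\|\le r}\|D^j(q_n)_\cA(a)-G_j(a)\|\le j!\,\Sn{(q_n-f)^{[j]}}{[-r,r]}\to0.
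\]
Also $(q_n)_\cA\to f_\cA$ uniformly on bounded sets.
When $C^k$ maps between Banach spaces converge uniformly on bounded sets together with their first $k$ derivatives, the limit is $C^k$ and its derivatives are the limits of the derivatives.
Hence $f_\cA$ is $C^k$ and $D^kf_\cA=G_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main3}}

Fix $f\in C(\R)$.
For self-adjoint $a,b$ and $t>0$, consider the difference quotient
\[
Q_t(a,b)=t^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kjf(a+jtb).
\]
If $f_\cA$ is $k$-times Fr\'echet differentiable at $a$, then Taylor's formula with Peano remainder gives
\begin{equation}\label{eq.Peano}
Q_t(a,b)\to D^kf_\cA(a)[b,\ldots,b]\quad\text{as }t\downarrow0,\text{ uniformly for }\|b\|\le1.
\end{equation}
Likewise, $Q_t(a,b)$ converges if the single curve $t\mapsto f(a+tb)$ is $k$-times differentiable at $0$.
We shall derive the following property from either of the hypotheses (iii) and (iv) in Theorem \ref{thm.main3}.
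\begin{quote}
(U) Let $\lambda\in\R$, and let $A_n,B_n\in\Mat{d_n}_\sa$ satisfy $\|A_n-\lambda1\|\to0$ and $\|B_n\|\le1$, with the sizes $d_n$ arbitrary.
Then $Q_t(A_n,B_n)$ converges as $t\downarrow0$, uniformly in $n$.
\end{quote}

\begin{prop}\label{prop.U}
If $f\in C(\R)$ has property \textup{(U)}, then $f\in HC^k(\R)$.
\end{prop}

\begin{proof}
We first show that $f\in C^k(\R)$.
Constant scalar sequences in (U) show that $g(x)=\lim_{t\downarrow0}Q_t(x,1)$ exists for all $x\in\R$.
The convergence is locally uniform.
Otherwise there would be a convergent sequence $(x_n)$ and $t_n\downarrow0$ with $\inf_n|Q_{t_n}(x_n,1)-g(x_n)|>0$, contrary to (U).
So $g$ is continuous.
Since $Q_t(\cdot,1)$ tends to the $k^{\text{th}}$ distributional derivative of $f$, we conclude that $f\in C^k(\R)$.

Next, fix $\lambda$ and put $\varphi=f^{[k]}-f^{(k)}(\lambda)/k!$.
We claim that, for any sequences as in (U),
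\begin{equation}\label{eq.diag}
\|(I^{A_n,\ldots,A_n}\varphi)[B_n,\ldots,B_n]\|\to0.
\end{equation}
By the Daletskii--Krein theorem and \eqref{eq.Peano}, as $t\downarrow0$,
\[
Q_t(A_n,B_n)-Q_t(\lambda1,B_n)\to k!\,(I^{A_n,\ldots,A_n}\varphi)[B_n,\ldots,B_n].
\]
This convergence is uniform in $n$, by (U) applied to $(A_n,B_n)$ and to $(\lambda1,B_n)$.
For fixed $t$, the left-hand side tends to zero in norm as $n\to\infty$.
Indeed, $\|f(A_n+jtB_n)-f(\lambda1+jtB_n)\|\to0$ when $f$ is a polynomial, and hence for continuous $f$ by the Weierstrass theorem.
Interchanging the two limits proves \eqref{eq.diag}.

Finally, we remove the symmetry in \eqref{eq.diag} by a standard block matrix device.
Suppose that condition (b) of Theorem \ref{thm.desc} fails at $\lambda$.
Then there is $\e>0$ such that, for each $n$, one can find Hermitian matrices $X_0,\ldots,X_k$ with spectra in $[\lambda-\frac1n,\lambda+\frac1n]$ and contractions $Y_1,\ldots,Y_k$ satisfying
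\[
\|(I^{X_0,\ldots,X_k}\varphi)[Y_1,\ldots,Y_k]\|\ge\e.
\]
Let $A_n=X_0\oplus\cdots\oplus X_k$.
Let $B_n$ have blocks $\frac12Y_j$ in position $(j-1,j)$ and $\frac12Y_j^*$ in position $(j,j-1)$ for $1\le j\le k$, and zeros elsewhere.
Then $B_n$ is a Hermitian contraction and $\|A_n-\lambda1\|\le1/n$.
The spectral projections of $A_n$ are block diagonal, and the only walk from $0$ to $k$ in $k$ unit steps is $0,1,\ldots,k$.
Hence the $(0,k)$ block of $(I^{A_n,\ldots,A_n}\varphi)[B_n,\ldots,B_n]$ is
\[
2^{-k}(I^{X_0,\ldots,X_k}\varphi)[Y_1,\ldots,Y_k].
\]
This contradicts \eqref{eq.diag}.
So condition (b) holds at every $\lambda$, and $f\in HC^k(\R)$.
\end{proof}

To obtain (U) from a single algebra, we use a consequence of Kadison's transitivity theorem, proved in Section \ref{sec.app}.

\begin{lem}[Orthogonal Matrix Subquotients]\label{lem.sub}
Suppose $\cA$ is not subhomogeneous, and let $(d_n)$ be a sequence in $\N$.
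There are $C^*$-subalgebras $\cB_n\subseteq\cA$, not necessarily unital, with $\cB_n\cB_l=0$ for $n\ne l$, and surjective $*$-homomorphisms $\pi_n\colon\cB_n\to\Mat{d_n}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm.main3}]
The implication (i)$\Rightarrow$(ii) is Theorem \ref{thm.main2}.
Taking $\cA=B(\ell^2)$ shows that (ii) implies (iii) and (iv).
By Proposition \ref{prop.U}, it suffices to derive (U) from each of (iii) and (iv).
Let $\lambda,A_n,B_n$ be as in (U).

Assume (iv).
The operators $a=\bigoplus_nA_n$ and $b=\bigoplus_nB_n$ on $\ell^2$ are bounded and self-adjoint, and $Q_t(a,b)=\bigoplus_nQ_t(A_n,B_n)$.
Norm convergence of this direct sum is the required uniform convergence.

Assume (iii), and take $\cB_n,\pi_n$ from Lemma \ref{lem.sub}.
Lift $A_n-\lambda1$ and $B_n$ to self-adjoint elements $a_n,b_n\in\cB_n$ of the same norms.
The $a_n$ are pairwise orthogonal and tend to zero, so $a=\lambda1+\sum_na_n$ converges in norm.
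Let $\cB$ be the $C^*$-algebra generated by $1$ and all the $\cB_n$.
Each $\cB_n$ is an ideal of $\cB$, so $\pi_n$ extends to a unital $*$-homomorphism $\cB\to\Mat{d_n}$.
The extension vanishes on $\cB_l$ for $l\ne n$.
Hence $\pi_n(a)=A_n$ and
\[
\pi_n\big(Q_t(a,b_n)\big)=Q_t(A_n,B_n).
\]
By \eqref{eq.Peano}, $Q_t(a,b_n)$ converges uniformly in $n$.
Since each $\pi_n$ is contractive, (U) follows.

It remains to treat an algebra $\cA$ whose irreducible representations have dimension at most $d$.
In \eqref{eq.matMOI}, sum first over $x_0$ and apply the triangle inequality to the remaining sums.
This bounds the MOI by $n^m\max|\varphi|\prod_j\|B_j\|$, as in \cite[App.~A.1]{N1}.
The norm of $\cA$ is the supremum of the norms in its irreducible representations.
So Proposition \ref{prop.facts}(i) and (iii) give, for every polynomial $q$,
\[
\sup_{\|a\|\le r}\|D^jq_\cA(a)\|\le d^j\sup_{[-r,r]}|q^{(j)}|.
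\]
Polynomials are dense in $C^k(\R)$, so the limiting argument in the proof of Theorem \ref{thm.main2} shows that $f_\cA$ is $C^k$ for all $f\in C^k(\R)$.
The converse follows by restricting $f_\cA$ to $\R1$.
\end{proof}

\subsection{Proof of a conjecture of Nikitopoulos}\label{sec.conj}

Let $\eta$ be the cutoff function fixed in \cite[Thm.~4.4.1]{N1}; it is smooth, supported in $(-1,1)$, and equal to $1$ near $0$.
Put
\[
f_k(x)=\frac{\eta(x)\,x^{k-1}|x|}{\sqrt{\log\big|\log|x|-1\big|}}\quad\text{for }0<|x|<1,
\]
and $f_k(x)=0$ otherwise.
These functions come from the work of Potapov, Skripka, Sukochev, and Tomskova \cite{PSST}.
Using that work, Nikitopoulos proved that $f_k\in C^k(\R)\setminus NC^k(\R)$ \cite[Thm.~4.4.1]{N1}.
He conjectured that $(f_k)_{B(\ell^2)}$ is not $k$-times Fr\'echet differentiable \cite[Conj.~4.4.6]{N1}.
Differentiability in fact fails along a single line.

\begin{cor}
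For each $k\in\N$, there are $a,b\in B(\ell^2)_\sa$ such that $t\mapsto f_k(a+tb)$ is not $k$-times norm differentiable at $0$.
\end{cor}

\begin{proof}
Otherwise $f_k\in HC^k(\R)$, by Theorem \ref{thm.main3}.
If $j\ge2$ and $f\in HC^j(\R)$, then the function $\tilde f(x)=f^{[1]}(x,0)=\int_0^1f'(sx)\,ds$ is $C^{j-1}$, and
\[
\tilde f^{[j-1]}(x_0,\ldots,x_{j-1})=f^{[j]}(x_0,\ldots,x_{j-1},0).
\]
Freezing a variable preserves algebraic tensors, and it is contractive by Lemma \ref{lem.S}(iii).
So $\tilde f\in HC^{j-1}(\R)$.
For $f=f_j$ we have $\tilde f=f_{j-1}$.
Descending from $j=k$ gives $f_1\in HC^1(\R)=NC^1(\R)$, which contradicts \cite[Thm.~4.4.1]{N1}.
\end{proof}

\appendix
\section{Loose ends}

\subsection{Proof of Lemma \ref{lem.sub}}\label{sec.app}

We use Kadison's transitivity theorem in the following form.
If $\pi$ is an irreducible representation of a $C^*$-algebra $\cD$ on $H$, then any bounded self-adjoint operator on $H$ agrees, on a prescribed finite-dimensional subspace, with $\pi(x)$ for some $x\in\cD_\sa$.

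Let $\cD$ be a $C^*$-algebra that is not subhomogeneous, and let $d\in\N$.
We shall find $C^*$-subalgebras $\cB,\cD'\subseteq\cD$ such that $\cB\cD'=0$, the algebra $\cB$ has $\Mat d$ as a quotient, and $\cD'$ is not subhomogeneous.
The lemma then follows by starting from $\cD=\cA$ and repeating the construction inside $\cD'$.

Choose an irreducible representation $\pi$ of $\cD$ whose space contains orthogonal $d$-dimensional subspaces $H_0$ and $H_1$.
By transitivity, there is $h\in\cD_\sa$ such that $\pi(h)$ acts as the scalar $j$ on $H_j$ for $j=0,1$.
Let $\chi\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.
In the unitization of $\cD$, put $e_0=\chi(h)$ and $e_1=1-\chi(h)$.
Let $\cD_j=\overline{e_j\cD e_j}\subseteq\cD$.

Let $\sigma$ be any irreducible representation of $\cD$, extended unitally to the unitization.
Since $\sigma(\cD)$ is weakly dense in $B(H_\sigma)$, the weak closure of $\sigma(\cD_j)$ contains $\sigma(e_j)B(H_\sigma)\sigma(e_j)$.
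So $\sigma(\cD_j)$ acts irreducibly on the closure of the range of $\sigma(e_j)$, whenever that space is nonzero.
The two ranges span $H_\sigma$, because $e_0+e_1=1$.
Hence $\cD_0$ and $\cD_1$ cannot both be subhomogeneous.
Fix $j$ such that $\cD'=\cD_j$ is not.

Let $c=\theta(h)$, where $\theta$ is continuous, real-valued, supported in $(j-\frac13,j+\frac13)$, and satisfies $\theta(j)=1$.
Then $ce_j=0$, and $\pi(c)$ acts as the identity on $H_j$.
Set
\[
\cB=\{x\in\overline{c\cD c}:H_j\text{ reduces }\pi(x)\}.
\]
This is a $C^*$-subalgebra of $\cD$ with $\cB\cD'=0$.
Given a Hermitian operator $Y$ on $H_j$, transitivity provides $x\in\cD_\sa$ with $\pi(x)|_{H_j}=Y$.
Then $cxc\in\cB$ and $\pi(cxc)|_{H_j}=Y$.
So $x\mapsto\pi(x)|_{H_j}$ maps $\cB$ onto $B(H_j)\cong\Mat d$. \qed

\begin{thebibliography}{99}

\bibitem{ANP} A. B. Aleksandrov, F. L. Nazarov, and V. V. Peller, \emph{Functions of noncommuting self-adjoint operators under perturbation and estimates of triple operator integrals}, Adv. Math. 295 (2016), 1--52.

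\bibitem{AP} A. B. Aleksandrov and V. V. Peller, \emph{Operator Lipschitz functions}, Russian Math. Surveys 71 (2016), 605--702.

\bibitem{ABF} J. Arazy, T. J. Barton, and Y. Friedman, \emph{Operator differentiable functions}, Integral Equations Operator Theory 13 (1990), 461--487.

\bibitem{BP} J. Bri\"et and C. Palazuelos, \emph{Failure of the trilinear operator space Grothendieck theorem}, Discrete Anal. (2019), Paper No. 8.

\bibitem{CS} E. Christensen and A. M. Sinclair, \emph{Representations of completely bounded multilinear operators}, J. Funct. Anal. 72 (1987), 151--181.

\bibitem{Jek} D. A. Jekel, \emph{Evolution equations in non-commutative probability}, Ph.D. thesis, UCLA, 2020.

\bibitem{JTT} K. Juschenko, I. G. Todorov, and L. Turowska, \emph{Multidimensional operator multipliers}, Trans. Amer. Math. Soc. 361 (2009), 4683--4720.

\bibitem{KS} E. Kissin and V. S. Shulman, \emph{Classes of operator-smooth functions. II. Operator-differentiable functions}, Integral Equations Operator Theory 49 (2004), 165--210.

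\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil, and A. Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. 542 (2002), 147--171.

\bibitem{N1} E. A. Nikitopoulos, \emph{Noncommutative $C^k$ functions and Fr\'echet derivatives of operator functions}, Expo. Math. 41 (2023), 115--163; arXiv:2011.03126.

\bibitem{N2} E. A. Nikitopoulos, \emph{Lexicographic functional calculus and its application to functional calculus calculus}, preprint (2026), arXiv:2608.08404.

\bibitem{PS} V. I. Paulsen and R. R. Smith, \emph{Multilinear maps and tensor norms on operator systems}, J. Funct. Anal. 73 (1987), 258--276.

\bibitem{Ped} G. K. Pedersen, \emph{Operator differentiable functions}, Publ. Res. Inst. Math. Sci. 36 (2000), 139--157.

\bibitem{Pel85} V. V. Peller, \emph{Hankel operators in the perturbation theory of unitary and self-adjoint operators}, Funct. Anal. Appl. 19 (1985), 111--123.

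\bibitem{Pel06} V. V. Peller, \emph{Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. 233 (2006), 515--544.

\bibitem{Pis} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012), 237--323.

\bibitem{PSST} D. Potapov, A. Skripka, F. Sukochev, and A. Tomskova, \emph{Multilinear Schur multipliers and Schatten properties of operator Taylor remainders}, Adv. Math. 320 (2017), 1063--1098.

\bibitem{Smi} R. R. Smith, \emph{Completely bounded multilinear maps and Grothendieck's inequality}, Bull. London Math. Soc. 20 (1988), 606--612.

\end{thebibliography}
\end{document}
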